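# Uniform global exponential estimation of pose and velocity bias without boundedness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Tayebi constructed a hybrid pose and velocity-bias observer on $SE(3)\times\mathbb R^6$. It converges exponentially when pose and velocity are bounded, with constants that depend on the initial condition. On the same state space and with the same measurements, we construct an observer whose error is at most $2e^{-\lambda t}$ times its initial value. The rate $\lambda\ge1$ can be prescribed, and nothing is assumed about the size of the position, velocity, bias or initial error. The construction works on every closed matrix group, which answers a question of Shanbhag and Chang. Under small bounded noise, its bias accuracy is optimal up to an absolute constant. We also show that such a uniform estimate requires jumps, for any observer that does not blow up under bounded inputs.

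## 1. Introduction

We write $|\cdot|$ for the Frobenius or Euclidean norm, and $\|\cdot\|$ for the induced operator norm. Let $G\subset GL_n(\mathbb R)$ be a closed subgroup with Lie algebra $\mathfrak g$. Consider

$$\dot g=g\xi,\qquad \xi_y=\xi+b. \tag{1}$$

The velocity $\xi(t)\in\mathfrak g$ is locally integrable, $\xi_y$ is measured, and $b\in\mathfrak g$ is an unknown constant bias.

For $G=SE(3)$, write $g=(R,p)$ and $b=(b_\omega,b_v)$. The outputs are $g^{-1}r_i$, where the $r_i\in\mathbb R^4$ are known landmarks and inertial vectors in homogeneous coordinates. Wang and Tayebi [1] make two assumptions.

- **(A1)** There is at least one landmark, and the inertial vectors and landmark differences include two non-collinear vectors $u_1,u_2$.
- **(A2)** The pose $g$ and velocity $\xi$ are bounded.

They measure the error of the estimates $\hat g,\hat b$ by

$$|x|^2=|g\hat g^{-1}-I|^2+|\hat b_\omega-b_\omega|^2+|\hat b_v-b_v|^2 .$$

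Under (A1), $g$ is an explicit function of the outputs. They give $R^\top u_1$ and $R^\top u_2$, hence $R^\top(u_1\times u_2)$, hence $R$. One landmark then gives $p$. If (A1) fails, some $h\ne I$ fixes every $r_i$, so the motions $g$ and $hg$ produce the same data. Thus (A1) is necessary. We assume it and, as in [4, 5], regard $g$ as available to the observer.

### Previously known results

**Observers on the group.** Under (A1) and (A2), Theorem 1 of [1] gives a hybrid observer with finitely many jumps. For each initial condition there are $k,\lambda>0$ such that

$$|x(t,j)|\le k\,e^{-\lambda(t+j)}|x(0,0)|, \tag{2}$$

where $j$ counts jumps. The constants depend on the initial condition and on the bounds in (A2). This non-uniformity is noted in [2], and is shared by the $SO(3)$ observer of [3].

It is not merely a feature of the proof. In the decoupled observer of [1, Theorem 2], for example, $\hat b_\omega$ does not jump and has derivative bounded by a constant $M$. So its error can fall by at most $Mt$ in time $t$.

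**Observers in the ambient space.** Chang [4] obtained an exponential estimate that is uniform in the observer's initial state, on general matrix groups, by letting the estimate leave the group. He assumes known bounds on $\xi$ and $b$, and boundedness of $g$ and $g^{-1}$.

Shanbhag and Chang [5] removed the need to know any bounds, but still assume that $\xi$, $g$ and $g^{-1}$ are bounded. They pose the problem of designing "global exponential observers without any assumption of boundedness of the velocities". For a related class of systems on groups, Liu and Shen [6] obtain semi-global stability when biases are estimated.

**Attitude only.** The quaternion observers of Thienel and Sanner [7] and Gui and Vukovich [8] have error dynamics independent of the angular velocity. The latter converges in a finite time that depends on the initial state.

### What is new

1. We remove (A2) and make the constants absolute: $|x(t,j)|\le2e^{-\lambda t}|x(0,0)|$ for any prescribed $\lambda\ge1$ (Corollary 2).
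2. If $|\xi|\le V$, with $V$ unknown to the observer, then (2) holds with constants independent of the initial condition, the bias and the position. There are at most $\max\{1,16V/\lambda\}$ jumps.
3. The corresponding estimates for $\hat g^{-1}g$ hold on every closed matrix group, with constants independent of the group (Theorem 1). This solves the problem posed in [5].
4. Under small bounded pose noise, velocity noise and bias drift, the observer is globally input-to-state stable. On $SO(3)$ and $SE(3)$ its worst-case asymptotic bias error is optimal among all estimators, up to an absolute constant (Theorem 3).
5. For observers that do not blow up under bounded inputs, item 1 requires jumps, and the constants in item 2 must depend on $V$ (Theorem 4).

Several ingredients are known. Cancelling $\xi$ by conjugation is the device of [7] and of the direct complementary filter [9]. Adding an output term to a parameter estimate is the immersion-and-invariance idea [10]. Resets of the estimate appear in [1, 11], and resets at a residual threshold in, for example, [12].

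The new step is to combine these in logarithmic coordinates, with a compensating jump of the bias state. The bias error then contracts at a fixed rate during flows and is unchanged by resets. The mechanism resembles the counting of cycle slips by a phase-frequency detector.

## 2. The observer and the results

The exponential maps $\{X\in\mathfrak g:|X|<\ln2\}$ diffeomorphically onto an open subset of $G$, with inverse the matrix logarithm [13]. Put

$$U=\exp\{X\in\mathfrak g:|X|<\tfrac14\},\qquad \bar U=\exp\{X\in\mathfrak g:|X|\le\tfrac14\}.$$

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac25,\infty)$. Define a smooth map $\phi:G\to\mathfrak g$ by $\phi(\exp X)=\chi(|X|)X$ for $|X|<\frac12$, and $\phi=0$ elsewhere.

Choose $\lambda>0$ and a continuous weight $w:G\to[1,\infty)$, and put $\mu=\frac32\lambda$. The observer state is $(\hat g,z)\in G\times\mathfrak g$. Define

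$$E=\hat g^{-1}g,\qquad \theta=\phi(E),\qquad \hat b=z-\mu\theta,\qquad \hat\xi=\xi_y-\hat b,\qquad \kappa=w(g)\,(3\lambda+8|\hat\xi|).$$

The observer is

$$
\begin{aligned}
\dot{\hat g}&=g(\hat\xi+\kappa\theta)g^{-1}\hat g, & \dot z&=-\mu\kappa\theta, && \text{if } E\in\bar U,\\
\hat g^+&=g, & z^+&=z-\mu\theta, && \text{if } E\notin U.
\end{aligned}\tag{3}
$$

Its estimates are $\hat g\in G$ and $\hat b$. Solutions are hybrid arcs in the sense of [14]. The flow and jump sets are closed, and the maps are continuous in the state and the measurements. Where both flowing and jumping are possible, our results cover both choices. A subscript $0$ denotes the value at $(t,j)=(0,0)$.

**Theorem 1.** Let $\xi$ be locally integrable, and let $b$ and all initial conditions be arbitrary. Put $\beta_0=|\hat b_0-b|$. Every maximal solution of (3) is defined for all $t\ge0$ and has the following properties.

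**(a)** At every $(t,j)$ in its domain,

$$|\hat b-b|\le e^{-\lambda t}\beta_0,\qquad |E-I|\le e^{-\lambda t}\max\{2|E_0-I|,\ \beta_0/\lambda\}.$$

**(b)** If $G=SE(3)$ and $w(g)=1+|p|$, then $\tilde g=g\hat g^{-1}$ also satisfies

$$|\tilde g-I|\le e^{-\lambda t}\max\{2|\tilde g_0-I|,\ \beta_0/\lambda\}.$$

**(c)** The number of jumps is at most $1+16\beta_0/(3\lambda)$. If $|\xi|\le V$ almost everywhere, it is also at most $\max\{1,16V/\lambda\}$. If moreover $\lambda\ge3V$, no jump occurs at a positive time.

On $SE(3)$ we have $|E-I|^2=|R-\hat R|^2+|p-\hat p|^2$. So (a) controls the physical pose error, and (b) controls the error used in [1]. These two errors are not uniformly comparable when $p$ is unbounded.

**Corollary 2.** Let $G=SE(3)$, $w(g)=1+|p|$ and $\lambda\ge1$. Under (A1) alone, every solution satisfies

$$\boxed{\;|x(t,j)|\le 2e^{-\lambda t}|x(0,0)|.\;} \tag{4}$$

Inequality (2) always holds with $k=2e^{\lambda+16\beta_0/3}$. If $|\xi|\le V$, it holds with $k=2e^{\max\{\lambda,16V\}}$ for all initial conditions.

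If the state $z$ is used as the bias estimate in $|x|$ instead of $\hat b$, these statements hold with the factor $2$ replaced by $16\lambda(1+|p(0)|)$.

### Noise

Now suppose that the observer receives

$$g_m=g\exp\nu,\qquad \xi_y=\xi+b+d,$$

and uses $g_m$ wherever it used $g$. The signals $\nu,d,b$ take values in $\mathfrak g$. We assume that $\nu$ is continuous, $d$ is measurable, $b$ is Lipschitz, and

$$|\nu|\le\varepsilon,\qquad |d|\le D,\qquad |\dot b|\le B,\qquad |\xi|\le V. \tag{5}$$

We call such signals, together with $g$, a *scenario*. No bound is imposed on $b$ or on the rate of variation of $\nu$.

**Theorem 3.**

**(a)** Suppose that $w(g_m)\le\bar w$ and $\bar w\varepsilon\le10^{-3}$. Every maximal solution is defined for all $t\ge0$ and has finitely many jumps on bounded time intervals. The error $\mathcal E=|\hat b-b|+\lambda|\hat g^{-1}g-I|$ satisfies

$$\mathcal E(t,j)\le 8e^{-\lambda t/2}\mathcal E(0,0)+C\Big(\bar w\varepsilon(\lambda+V)+D+\frac B\lambda\Big),$$

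where $C$ is an absolute constant. One may take $C=2048$.

**(b)** Let $G=SO(3)$ or $SE(3)$, $0<\varepsilon\le1$ and $0<\varepsilon B\le V^2$. For every estimator, even a non-causal one that knows the bounds (5), there is a scenario in which

$$\limsup_{t\to\infty}|\hat b-b|\ge\tfrac16\big(\varepsilon V+D+\sqrt{\varepsilon B}\big).$$

With $w\equiv1$ and $\lambda=\sqrt{B/\varepsilon}$, part (a) gives an asymptotic bias error of at most $2C(\varepsilon V+D+\sqrt{\varepsilon B})$. For $\varepsilon\le10^{-3}$ this matches (b) in all four parameters. The tuning uses neither $V$ nor $D$. We have not optimized the numerical constants.

### Necessity of the jumps

Consider a general hybrid observer with state $\zeta\in\mathbb R^m$, input $u=(g,\xi_y)$, arbitrary flow and jump sets, and estimates that are functions of $(\zeta,u)$. Call it *non-explosive* if the following hold, uniformly over inputs with values in any given compact set:

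- The jump map and the bias estimate are bounded on bounded sets of states.
- Flow arcs of bounded duration that start in a bounded set stay in a bounded set.

Observers that are affine in their state with continuous coefficients, such as those of [4, 5], are non-explosive. So is (3), since during flows $\hat g\in g\bar U^{-1}$ and $|\dot z|\le c(1+|z|)$.

**Theorem 4.** Let $G=SE(3)$. Suppose that a non-explosive observer has a complete solution from a fixed initial state for every constant $\xi$ and $b$.

**(a)** These solutions cannot all satisfy (2) with the same $k,\lambda>0$.

**(b)** If they all satisfy $|x(t,j)|\le ke^{-\lambda t}|x(0,0)|$ with the same $k,\lambda>0$, then their numbers of jumps have no common finite bound.

In particular, no jump-free non-explosive observer satisfies (4), whatever its dimension.

## 3. Estimates for the exponential map

For $X\in\mathfrak g$ with $|X|\le\frac12$, let

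$$J(X)=f(\mathrm{ad}_X),\qquad f(\sigma)=\frac{\sigma}{1-e^{-\sigma}}.$$

The formula for the derivative of the exponential [13] says that, for an absolutely continuous curve $X(t)$,

$$\tfrac{d}{dt}\exp X=(\exp X)\,Y\iff \dot X=J(X)Y. \tag{6}$$

Since $\mathrm{ad}_XX=0$ and $f(\sigma)-\sigma=f(-\sigma)$, we have

$$J(X)X=X,\qquad J(X)-\mathrm{ad}_X=J(-X). \tag{7}$$

**Lemma 5.** Let $X,\nu\in\mathfrak g$.

1. If $|X|\le\frac12$, then $\|J(X)-\mathrm{id}\|\le\frac43|X|$.
2. If $|X|\le\frac12$, then $\frac23|X|\le|\exp X-I|\le\frac43|X|$. For $X\in\mathfrak{se}(3)$, it suffices that the rotational block of $X$ have norm at most $\frac12$.
3. If $|X|\le\frac14$ and $|\nu|\le\frac1{10}$, then $\exp X\exp(-\nu)=\exp Y$ for some $Y\in\mathfrak g$ with $|Y-X|\le2|\nu|$.
4. If $g=(R,p)\in SE(3)$ and $M\in\mathbb R^{4\times4}$ has zero last row, then $|gMg^{-1}|$ and $|g^{-1}Mg|$ are at most $(1+|p|)|M|$.

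*Proof.* (1) Put $a=\|\mathrm{ad}_X\|\le2|X|\le1$. The Bernoulli expansion is $f(\sigma)=1+\sigma/2+\sum_{m\ge1}c_m\sigma^{2m}$, where

$$|c_m|=2(2\pi)^{-2m}\sum_{\ell\ge1}\ell^{-2m}\le4(2\pi)^{-2m}.$$

Hence

$$\|J(X)-\mathrm{id}\|\le\frac a2+\frac{4a^2}{4\pi^2-a^2}\le\frac23a\le\frac43|X|.$$

(2) In both cases $|X^m|\le2^{1-m}|X|$. In the second case this follows from $X^m=\mathrm{diag}(\Omega^{m-1},0)X$, where $\Omega$ is the rotational block. Therefore

$$|\exp X-I-X|\le2(e^{1/2}-\tfrac32)|X|\le\tfrac13|X|.$$

(3) Solve $Y'=-J(Y)\nu$ with $Y(0)=X$. While $|Y|\le\frac12$, part (1) gives $|Y'|\le\frac53|\nu|\le\frac16$. So the solution stays inside that ball on $[0,1]$. By (6), $\exp Y(\tau)=\exp X\exp(-\tau\nu)$. Take $\tau=1$.

(4) Left multiplication by an element of $SE(3)$ preserves the norm of a matrix with zero last row. Also $\|g^{\pm1}\|\le1+|p|$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

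Put $s=\hat b-b$, so that $\xi=\hat\xi+s$. Differential inequalities are understood almost everywhere.

**Jumps.** After a jump, $E^+=I$ and $\theta^+=0$. Thus $\hat b^+=z^+=z-\mu\theta=\hat b$, and

$$\theta^+=0,\qquad s^+=s. \tag{8}$$

Since $I\in U$, two jumps never occur at the same time. If $E_0\notin\bar U$, the solution jumps immediately. So at every point of the domain, except possibly $(0,0)$, we have $E=\exp\theta$ with $|\theta|\le\frac14$.

**Flows.** From (3), $\hat g^{-1}\dot{\hat g}=E(\hat\xi+\kappa\theta)E^{-1}$. Hence

$$\dot E=-\hat g^{-1}\dot{\hat g}\,E+E\xi=E(s-\kappa\theta).$$

Apply (6) and (7), and then use $\dot s=-\mu\kappa\theta-\mu\dot\theta$. This gives

$$\dot\theta=-\kappa\theta+J(\theta)s,\qquad \dot s=-\mu J(\theta)s. \tag{9}$$

The gain $\kappa$ has cancelled from the second equation. By Lemma 5(1), $\|J(\pm\theta)-\mathrm{id}\|\le\frac13$. Since $\frac23\mu=\lambda$, we obtain

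$$\tfrac d{dt}|s|\le-\lambda|s|,\qquad \tfrac d{dt}|\theta|\le-\kappa|\theta|+\tfrac43|s|. \tag{10}$$

**Proof of (a).** The bias estimate follows from (8) and (10).

For the pose we use a comparison argument. Suppose that $m\ge0$ does not increase at jumps, and during flows satisfies

$$\dot m\le\rho(t)\big(-3\lambda m+\tfrac43|s|\big)\quad\text{with }\rho\ge1. \tag{11}$$

Then $y=e^{\lambda t}m$ satisfies $\dot y\le-2\lambda\rho\,\big(y-\frac{2\beta_0}{3\lambda}\big)$. Consequently

$$m\le e^{-\lambda t}\max\Big\{m_0,\ \frac{2\beta_0}{3\lambda}\Big\}. \tag{12}$$

Since $\kappa\ge3\lambda$, (11) holds for $m=|\theta|$ with $\rho=1$. If $E_0\in\bar U$, Lemma 5(2) gives $|\theta_0|\le\frac32|E_0-I|$ and $|E-I|\le\frac43|\theta|$, so (12) proves (a). If $E_0\notin\bar U$, the claim is trivial at $(0,0)$, and we apply (12) from $(0,1)$, where $\theta=0$.

**Proof of (b).** Let $\eta=g\theta g^{-1}$. When $E\in\bar U$, we have $\tilde g=gEg^{-1}=\exp\eta$. The rotational blocks of $\eta$ and $\theta$ have equal norm, so Lemma 5(2) applies to $\eta$.

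At jumps $\eta^+=0$. During flows, (7), (9) and $\xi=\hat\xi+s$ give

$$\dot\eta=g\big([\xi,\theta]+\dot\theta\big)g^{-1}=[g\hat\xi g^{-1},\eta]-\kappa\eta+g\big(J(-\theta)s\big)g^{-1}.$$

By Lemma 5(4) and the definition of $\kappa$,

$$\tfrac d{dt}|\eta|\le(2w|\hat\xi|-\kappa)|\eta|+\tfrac43w|s|\le w\big(-3\lambda|\eta|+\tfrac43|s|\big).$$

This is (11) with $m=|\eta|$ and $\rho=w$. We conclude exactly as in (a).

**Proof of (c).** Between consecutive jumps, $|\theta|$ rises from $0$ to $\frac14$. By (10), the integral of $|s|$ over that interval is at least $\frac3{16}$. So the number of jumps following a given jump at time $\tau$ is at most

$$\frac{16}3\int_\tau^\infty|s(\tau)|e^{-\lambda(t-\tau)}dt=\frac{16|s(\tau)|}{3\lambda}. \tag{13}$$

Applying this to the first jump proves the first bound.

Now let $|\xi|\le V$. Then $\kappa\ge3\lambda+8|s|-8V$, so during flows

$$\tfrac d{dt}|\theta|\le h(t):=\tfrac43|s|-(3\lambda+8|s|-8V)|\theta|.$$

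If no jump occurs at a positive time, there is at most one jump. Otherwise, let $\tau$ be the first positive jump time. It ends a flow interval of positive length, on which $h$ is continuous and $|\theta|\le\frac14=|\theta(\tau)|$. Hence $h(\tau)\ge0$, since otherwise $|\theta|$ would exceed $\frac14$ just before $\tau$. This inequality says

$$|s(\tau)|\le3V-\tfrac98\lambda.$$

That is impossible if $\lambda\ge3V$. In general, (13) bounds the total number of jumps by

$$2+\frac{16}{3\lambda}\Big(3V-\frac98\lambda\Big)\le\frac{16V}\lambda.$$

**Existence for all time.** The flow equation is of Carathéodory type, and is locally Lipschitz in the state with locally integrable constants. A solution can therefore flow when $E\in U$, and it can jump otherwise. On bounded time intervals, $\hat g=gE^{-1}$ and $z=b+s+\mu\theta$ stay in compact sets. Since there are finitely many jumps, a maximal solution cannot end at a finite time. This proves Theorem 1. ∎

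**Proof of Corollary 2.** On $\mathfrak{se}(3)$ we have $|s|^2=2|s_\omega|^2+|s_v|^2$. For $\lambda\ge1$, Theorem 1(a) and (b) therefore give

$$|x|^2\le e^{-2\lambda t}\big(4|\tilde g_0-I|^2+2\beta_0^2\big)\le4e^{-2\lambda t}|x(0,0)|^2.$$

Both forms of (2) follow from $e^{-\lambda t}=e^{\lambda j}e^{-\lambda(t+j)}$ and Theorem 1(c).

For the last statement, let $|x_z|$ be the error with $z$ in place of $\hat b$. Put $a=|x_z(0,0)|$ and $P=1+|p(0)|$. By Lemma 5(2), $|\phi(E)|\le\frac32|E-I|$ on all of $G$. Hence

$$\big||x_z|-|x|\big|\le\mu|\theta|\le\tfrac94\lambda|E-I|.$$

Lemma 5(4) gives $|E_0-I|\le Pa$. So $|x(0,0)|\le\frac{13}4\lambda Pa$ and $\beta_0\le\sqrt2\,a+\frac94\lambda Pa\le4\lambda Pa$. Theorem 1(a) now gives $|E-I|\le4Pae^{-\lambda t}$. Together with (4), this yields

$$|x_z|\le(\tfrac{13}2+9)\lambda Pae^{-\lambda t}\le16\lambda Pae^{-\lambda t}.\qquad∎$$

## 5. Proof of Theorem 3

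### The upper bound

Put $\bar\varepsilon=\bar w\varepsilon$, so $\varepsilon\le\bar\varepsilon\le10^{-3}$. The observer computes $\theta_m=\phi(\hat g^{-1}g_m)$ and $\hat b=z-\mu\theta_m$. As before, jumps preserve $\hat b$. Except possibly at $(0,0)$, we have $\hat g^{-1}g_m=\exp\theta_m$ with $|\theta_m|\le\frac14$.

At these points, Lemma 5(3) shows that the true error $E=\hat g^{-1}g$ equals $\exp\theta$, where $\delta=\theta-\theta_m$ satisfies $|\delta|\le2\varepsilon$. In this section we define

$$s=z-\mu\theta-b,\qquad W=|s|+\tfrac\lambda6|\theta|.$$

Then $\hat b-b=s+\mu\delta$. Both $\theta$ and $s$ are absolutely continuous during flows, so we never differentiate $\nu$.

**Flows.** Put $N=\exp\nu$. Since $\xi-\hat\xi=s+\mu\delta-d$,

$$E^{-1}\dot E=\xi-\mathrm{Ad}_N(\hat\xi+\kappa\theta_m)=s-\kappa\theta+q,$$

where

$$q=(\mu+\kappa)\delta-d-(\mathrm{Ad}_N-\mathrm{id})(\hat\xi+\kappa\theta_m).$$

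We have $\mu\le\kappa/2$, $|\hat\xi|\le\kappa/8$ and $\|\mathrm{Ad}_N-\mathrm{id}\|\le e^{2\varepsilon}-1\le3\varepsilon$. Hence $|q|\le D+5\varepsilon\kappa$. By (6) and (7),

$$\dot\theta=-\kappa\theta+J(\theta)(s+q),\qquad \dot s=-\mu J(\theta)(s+q)+\mu\kappa\delta-\dot b.$$

As $|\theta|\le0.252$, we have $\|J(\theta)-\mathrm{id}\|\le0.34$. Therefore

$$
\begin{aligned}
\tfrac d{dt}|s|&\le-0.99\lambda|s|+\tfrac94\lambda|q|+3\lambda\varepsilon\kappa+B,\\
\tfrac d{dt}|\theta|&\le-3\lambda|\theta|+\tfrac32(|s|+|q|).
\end{aligned}
$$

Combining these,

$$\dot W\le-0.74\lambda|s|-\tfrac12\lambda^2|\theta|+16\lambda\varepsilon\kappa+\tfrac52\lambda D+B.$$

Next, $|\hat\xi|\le V+D+|s|+3\lambda\varepsilon$, so

$$\varepsilon\kappa\le8\bar\varepsilon\big(\tfrac\lambda2+V+D+|s|\big).$$

Since $128\bar\varepsilon\le0.128$, we obtain

$$\dot W\le-\tfrac\lambda2W+\lambda\Delta,\qquad \Delta=64\bar\varepsilon\lambda+128\bar\varepsilon V+3D+B/\lambda. \tag{14}$$

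**Jumps.** At a jump from the flow set, $|\theta_m|=\frac14$, so $|\theta|\ge\frac14-2\varepsilon$. Afterwards $\theta^+=\delta^+=-\nu$. Since $\hat b$ is unchanged, $|s^+-s|=\mu|\delta-\delta^+|\le\frac92\lambda\varepsilon$. Thus

$$W^+-W\le\tfrac92\lambda\varepsilon-\tfrac\lambda6\big(\tfrac14-3\varepsilon\big)\le-\tfrac\lambda{30}. \tag{15}$$

**Conclusion.** Let $W_*$ be the value of $W$ at the first point in the flow set, which is $(0,0)$ or $(0,1)$. In either case $W_*\le\mathcal E(0,0)+3\lambda\varepsilon$. From that point on, (14) and (15) give

$$W\le e^{-\lambda t/2}W_*+2\Delta.$$

They also bound the number of jumps on every bounded time interval. Existence for all time follows as in Section 4.

Finally, Lemma 5(2) gives $\mathcal E\le8W+3\lambda\varepsilon$. Hence

$$\mathcal E\le8e^{-\lambda t/2}\mathcal E(0,0)+27\lambda\varepsilon+16\Delta,$$

which proves (a).

### The lower bound

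Suppose that two scenarios produce the same data $(g_m,\xi_y)$, and that their biases satisfy $\limsup|b_1-b_2|\ge2L$. Then any estimator has $\limsup|\hat b-b|\ge L$ in one of them. We give three such pairs. Let $A,A'\in\mathfrak g$ be infinitesimal rotations of unit norm about perpendicular axes through the origin.

*Velocity noise.* Take $g=I$, $\xi=\nu=0$, $b=\pm DA$ and $d=-b$. The data are $(I,0)$ for both signs. This gives $L=D$.

*Drift.* This is the classical obstruction to differentiation under bounded noise; see [15]. Let $\alpha(t)=\varepsilon\sin(t\sqrt{B/\varepsilon})$, and take

$$g=\exp(\pm\alpha A),\qquad \nu=\mp\alpha A,\qquad \xi=\pm\dot\alpha A,\qquad b=-\xi,\qquad d=0.$$

The bounds (5) hold because $|\dot\alpha|\le\sqrt{\varepsilon B}\le V$ and $|\ddot\alpha|\le B$. The data are again $(I,0)$. This gives $L=\sqrt{\varepsilon B}$.

*Misalignment.* In the first scenario, take $g=\exp(tVA)$, $\xi=VA$ and $\nu=b=d=0$. In the second, put $N=\exp(\varepsilon A')$ and take

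$$g=\exp(tVA)N^{-1},\qquad \nu=\varepsilon A',\qquad \xi=VNAN^{-1},\qquad b=VA-\xi,\qquad d=0.$$

Both satisfy (5) and produce the data $(\exp(tVA),VA)$. The rotation $N$ has angle $\varepsilon/\sqrt2$, so the biases differ by $2V\sin(\varepsilon/(2\sqrt2))\ge\varepsilon V/2$. This gives $L=\varepsilon V/4$.

The largest of the three values of $L$ is at least $\frac16(\varepsilon V+D+\sqrt{\varepsilon B})$. ∎

## 6. Proof of Theorem 4

Let $A$ be as in Section 5. For $a>0$, take

$$g(t)=\exp(atA),\qquad \xi=aA,\qquad b=-aA.$$

Each of these motions satisfies (A2). The input $u=(g,0)$ starts at $(I,0)$ and stays in a compact set independent of $a$. The initial estimates do not depend on $a$, so $|x(0,0)|\le a+c$ for some constant $c$.

Fix $T_*$ and $j_*$. Apply the two non-explosion conditions alternately, over at most $j_*+1$ flow intervals and $j_*$ jumps. This gives $M$, independent of $a$, with $|\hat b(t,j)|\le M$ whenever $t\le T_*$ and $j\le j_*$. At all such points,

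$$|x(t,j)|\ge\frac{a-M}{\sqrt2}>\tfrac12|x(0,0)|\qquad\text{for all sufficiently large }a. \tag{16}$$

Given $k$ and $\lambda$, choose $T>0$ with $ke^{-\lambda T}\le\frac12$.

For (a), every complete solution has a point with $T\le t+j\le T+1$. At that point (2) contradicts (16).

For (b), suppose that all the solutions have at most $j_*$ jumps. By completeness, each has a point $(T,j)$ with $j\le j_*$. At that point the assumed estimate contradicts (16). ∎

## 7. Two variants

**Constant gain and decoupling.** The proofs of Theorem 1(a) and of the first bound in (c) used only $\kappa\ge3\lambda$. They therefore hold with the constant gain $\kappa=3\lambda$.

With this gain, one can also retain the decoupling property of [1, Theorem 2] on $SE(3)$. Let $U'=\exp\{\Omega\in\mathfrak{so}(3):|\Omega|<\frac18\}$, and modify the switching rule as follows.

- Flow when $E\in\bar U$ and $\hat R^\top R\in\bar U'$.
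- Set $\hat g^+=g$ when $\hat R^\top R\notin U'$.
- Set $\hat p^+=p$ and $\hat R^+=\hat R$ when $E\notin U$ and $\hat R^\top R\in\bar U'$.

At each jump, reset $z$ so that $\hat b$ is unchanged. Every jump from the flow set lowers $|\theta|$ by at least $\frac18$, and an initial jump does not increase $|E-I|$. So the proofs of Theorem 1(a) and of the finiteness of the number of jumps still apply.

Taking the rotational block is a Lie algebra homomorphism, so the rotational blocks of (9) form a closed system. Position resets change neither $\hat R$ nor $\hat b_\omega$. Hence the attitude and gyro-bias errors evolve independently of the translational errors.

**A continuous observer.** The question in [5] also has a positive answer for continuous observers in the ambient space, if uniformity in the initial error is not required. Let $K\in\mathbb R^{n\times n}$ estimate $g^{-1}$, put $E=Kg$, and let $\Pi$ be the orthogonal projection onto $\mathfrak g$. Set

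$$\dot K=-\big(E(\xi_y-z)+E-I\big)g^{-1},\qquad \dot z=-\Pi\big(E^\top(E-I)\big).$$

For every locally integrable $\xi$, the errors $X=E-I$ and $s=z-b$ satisfy the autonomous system

$$\dot X=(I+X)s-X,\qquad \dot s=-\Pi\big((I+X)^\top X\big).$$

Here $\frac d{dt}(|X|^2+|s|^2)=-2|X|^2$, and $X\equiv0$ forces $s=0$. LaSalle's principle gives global asymptotic stability. The linearization is $\dot X=s-X$, $\dot s=-\Pi X$, and each of its eigenvalues is $-1$ or a root of $\sigma^2+\sigma+1$. So every solution converges exponentially, with a prefactor that depends on the initial error.
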